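# Exact spin correlations of Jastrow wave functions for one dimensional fermionic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Jastrow-Slater state of spin 1/2 fermions in one dimension, which hypernetted chain equations evaluate approximately, without discarding any diagram. The sum over spins is done in closed form. It expresses the parallel and antiparallel pair distribution functions as averages over positions of the inverse of one matrix. We then prove that the long distance spin correlations are universal, for Jastrow factors of any strength with short range, logarithmic or Coulomb wire tails. The magnetic structure factor has, in integrated form, the Fermi gas slope $1/2k_F$. The staggered spin correlation is of order $1/r$, and its mean square amplitude is that of the Haldane-Shastry chain. The results are applied to quantum wires.

**Keywords:** Jastrow wave function, Fermi hypernetted chain approximation, quantum wires, spin correlations.

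## I. Introduction

A Slater determinant multiplied by a Jastrow factor is one of the oldest descriptions of a correlated Fermi system. It is also the usual starting point of quantum Monte Carlo work on quantum wires [1]. Its distribution functions are given by the diagrammatic series of Fantoni and Rosati [2]. Series of this kind have been proved to converge for dilute gases [3], and in practice they are summed only in part.

Stoico, Carlevaro, Renzi and Vericat [4] organized such a partial sum for one dimensional systems, keeping elementary diagrams with up to four points. Their equations give the spin averaged pair distribution function. For the spin resolved functions and the magnetic structure factor they turned to simulations, which indicated that up and down spins alternate along the wire.

The complete sum is known for special correlation factors. Gebhard and Vollhardt obtained it for the on-site Gutzwiller factor [5], whose fully projected limit is the Haldane-Shastry ground state [6]. The factor $\prod|\sin(\pi x_{jk}/L)|^\lambda$ is solved through the spin Calogero-Sutherland model [7]. For other factors the spin correlations have been studied numerically [1,8], and bosonization suggests what to expect [9]. In this work we determine their long distance behavior for a class of Jastrow factors with arbitrary short range shape and no small parameter. To our knowledge this had not been done.

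Several ingredients come from earlier work. At fixed positions the spins are distributed as in the nonuniform Haldane-Shastry state of Cirac and Sierra [10], whose correlations can be computed from linear equations [11] or from Pfaffians [12]. The Pfaffian sum over two species is familiar from quantum Hall states [13]. The separation of the eigenvalues of the Sutherland Lax matrix is also known [14]. The idea of inserting two distant defects goes back to Landau and Thouless [15]. Our contribution is to control the average over the positions, which are themselves strongly correlated with the spins.

Section II contains the theory. Subsection A defines the model and states the results. In Subsection B we sum over the spins, and in Subsection C we obtain sum rules valid for every configuration. Subsection D gives a criterion for a configuration to have the spin fluctuations of a Fermi gas. Subsections E and F provide the estimates needed to verify it, and Subsection G completes the proof. Section III is devoted to quantum wires.

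## II. Theory

### A. Spin resolved distribution functions

Consider $N$ electrons, half of each spin, on a ring of length $N$. The density is one and $k_F=\pi/2$. We write $|x|$ for the distance along the ring, $d(x)=(N/\pi)|\sin(\pi x/N)|$ and $d_{jk}=d(x_j-x_k)$. The wave function is

$$\Psi=F\,D_\uparrow D_\downarrow,\qquad F^2=\prod_{j<k}e^{-u(x_j-x_k)},$$

where each $D$ is the determinant of $N/2$ consecutive plane waves. These are Vandermonde determinants. Hence the positions $X=\{x_1<\dots<x_N\}\subset[0,N)$ and the spins $\sigma_j=\pm1$, with $\sum\sigma_j=0$, have a probability density proportional to $e^{-\mathcal H}$, where

$$\mathcal H=\sum_{j<k}\big[v(x_j-x_k)-\sigma_j\sigma_k\ln d_{jk}\big],\qquad v=u-\ln d. \tag{1}$$

Averages in this translation invariant distribution are written $\langle\cdot\rangle$, and averages over the spins at fixed positions $\langle\cdot\rangle_X$. We put

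$$C_{jk}=\langle\sigma_j\sigma_k\rangle_X,\qquad R_{jk}=d_{jk}|C_{jk}|.$$

The pair distribution functions and the magnetic structure factor are

$$g_{\uparrow\uparrow},\,g_{\uparrow\downarrow}(x)=\frac1N\Big\langle\sum_{j\ne k}(1\pm C_{jk})\,\delta(x-x_j+x_k)\Big\rangle,\qquad S_{mm}(q)=\frac1N\Big\langle\Big|\sum_j\sigma_je^{iqx_j}\Big|^2\Big\rangle. \tag{2}$$

The function $u$ may depend on $N$. It is even, periodic and three times continuously differentiable away from the origin. We assume that there are constants $a\ge1$, $\gamma\ge0$ and $c_0,C_0>0$, independent of $N$, such that with $\Lambda(s)=\ln^\gamma(e+s)$,

$$s|u'(s)|\le C_0,\qquad u(s)\ge u(a)-C_0\qquad(0<s\le a), \tag{H1}$$

$$c_0\Lambda(s)\le s^2v''(s)\le C_0\Lambda(s),\qquad s^3|v'''(s)|\le C_0\Lambda(s)\qquad(a\le s\le N/2). \tag{H2}$$

Since $(-\ln d)''=d^{-2}$, these conditions admit finite range factors of either sign and any size, with or without a cusp. They also admit $u=-2\lambda\ln d$ with $\lambda\geq 0$, and the Coulomb tail of Section III. Below, $c$, $C$ and $r_0$ denote positive constants depending only on $a,\gamma,c_0,C_0$, and $N$ is large.

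By a *thermodynamic limit* we mean a sequence $N\to\infty$ along which the measures

$$\mu_N=\frac{2\pi}N\sum_{q\in(2\pi/N)\mathbb N}S_{mm}(q)\,\delta_q,\qquad \tilde\mu_N=\frac1N\Big\langle\sum_{j\neq k}R_{jk}^2\,\delta_{x_j-x_k}\Big\rangle$$

converge on bounded sets to limits $\mu$ and $\tilde\mu$. The bounds of Subsection C show that every sequence has such a subsequence. Our main result is the following.

**Theorem.** *Assume (H1) and (H2). For all integers $r_0\le r\le N/4$,*

$$c\le\frac1N\Big\langle\sum_{r/2\le|x_j-x_k|\le3r}(-1)^{j-k}\sigma_j\sigma_k\Big\rangle\le C. \tag{3}$$

*In every thermodynamic limit,*

$$\mu[0,\kappa]\sim\int_0^\kappa\frac{q}{2k_F}\,dq\quad(\kappa\to0),\qquad\qquad \frac{\tilde\mu[-r,r]}{2r}\to\frac14\quad(r\to\infty). \tag{4}$$

The first relation in (4) is the law $S_{mm}(q)\simeq q/2k_F$ in integrated form. The second says that the root mean square of $C_{jk}$ at distance $r$ is $1/2r$, in the sense of an average over distances. Neither constant depends on $u$.

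### B. Summation over the spins

Subsections B to D hold for any symmetric, spin independent factor $F$. Let $K$ be the antisymmetric matrix with $K_{jk}=1/d_{jk}$ for $j<k$. For any even number $n$ of points on the ring,

$$\sum_{\sigma:\,\sum\sigma_j=0}e^{\sum_jh_j\sigma_j}\prod_{j<k}d_{jk}^{\sigma_j\sigma_k}=2^{n/2}\,\mathrm{Pf}\big[K_{jk}\cosh(h_j-h_k)\big]. \tag{5}$$

To prove this, put $\tilde d(x)=(N/\pi)\sin(\pi x/N)$. The coefficient of $e^{\sum h_j\sigma_j}$ is $\prod_{j<k}\tilde d(x_k-x_j)^{\sigma_j\sigma_k}$ on the left and $\mathrm{Pf}[1_{\sigma_j\ne\sigma_k}/\tilde d(x_k-x_j)]$ on the right. Both are antisymmetric under permutations of the pairs $(x_j,\sigma_j)$. With the up spins listed first the Pfaffian is a Cauchy determinant, so the two agree up to a sign depending only on $n$. Letting the points coalesce in pairs of opposite spin shows that the sign is positive.

Setting $h=0$, we find $\mathrm{Pf}K>0$, and the density of the positions is

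$$\varrho(X)\propto|F(X)|^2\,\mathrm{Pf}K(X)\prod_{j<k}d_{jk}. \tag{6}$$

Now expand the logarithm of (5) to second order in $h$, using $\delta\ln\mathrm{Pf}K=\frac12\mathrm{Tr}(K^{-1}\delta K)$. Together with the cofactor formula this gives, for $j\ne k$,

$$C_{jk}=-K_{jk}(K^{-1})_{kj}=(-1)^{j-k}\frac{R_{jk}}{d_{jk}},\qquad R_{jk}=\frac{\mathrm{Pf}K(X\setminus\{x_j,x_k\})}{\mathrm{Pf}K(X)}. \tag{7}$$

Equations (2), (6) and (7) reduce both pair distribution functions to averages in a one component classical system.

### C. Sum rules at fixed positions

Put $z_j=e^{2\pi ix_j/N}$ and $Z=\mathrm{diag}(z_j)$. For half-integer $m$, let $e_m$ be the vector with components $z_j^m=e^{2\pi imx_j/N}$. The matrix

$$A=\frac{iN}{2\pi}K,\qquad A_{jk}=\frac{z_j^{1/2}z_k^{1/2}}{z_j-z_k}\quad(j\neq k),$$

is Hermitian and purely imaginary. So is $B=A^{-1}$, and $|B_{jk}|=2\pi R_{jk}/N$. Comparing entries gives the case $n=1$ of

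$$Z^nAZ^{-n}=A-n+\sum_{m=1/2}^{n-1/2}e_me_m^\dagger, \tag{8}$$

and iteration gives the other cases $n\geq1$.

Thus $A$ is unitarily equivalent to a positive rank one perturbation of $A-1$. By interlacing, consecutive eigenvalues differ by at least one, as in [14]. The spectrum is symmetric, so the positive eigenvalues satisfy $\lambda_i\ge i-\frac12$. Therefore

$$W:=\mathrm{Tr}B^2=\frac{4\pi^2}{N^2}\sum_{j,k}R_{jk}^2=2\sum_i\lambda_i^{-2}<\pi^2. \tag{9}$$

For equally spaced points $\mathrm{Tr}A^2=N(N^2-1)/12$, which forces $\lambda_i=i-\frac12$. The constant in (9) is therefore optimal.

Next let $Q=\langle|\sum_j\sigma_jz_j|^2\rangle_X$. By (7) and (8),

$$Q=N-\mathrm{Tr}(ZAZ^{-1}B)=-e_{1/2}^\dagger Be_{1/2}.$$

Equation (8) also gives $1+e_{1/2}^\dagger Be_{1/2}=\det(A+1)/\det A$. Hence

$$Q=1-\prod_i(1-\lambda_i^{-2}),\qquad0\le Q\le4. \tag{10}$$

These relations can be localized. Given $\zeta=x+iy$ with $y>0$, put $w=e^{2\pi i\zeta/N}$ and replace each $z_j$ by $(z_j-w)/(1-\bar wz_j)$. This multiplies $|z_j-z_k|^2$ by $N^2P_y(x-x_j)P_y(x-x_k)$, where

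$$P_y(x)=\frac1\pi\sum_{n\in\mathbb Z}\frac y{(x+nN)^2+y^2}$$

is the Poisson kernel. Because $\sum\sigma_j=0$, the weight $\prod d_{jk}^{\sigma_j\sigma_k}$ changes by a factor independent of the spins. So $C_{jk}$ is unchanged, as noted in [10].

Let $W(\zeta)$ and $Q(\zeta)$ refer to the transformed points. They obey (9) and (10), and

$$W(\zeta)=4\pi^2\sum_{j,k}R_{jk}^2P_y(x-x_j)P_y(x-x_k).$$

We average over $x$, and for $Q$ we expand the transformed $z_j$ in powers of $\bar w$. The result is

$$\langle W(\zeta)\rangle=4\pi^2\!\int\! P_{2y}\,d\tilde\mu_N,\qquad\langle Q(\zeta)\rangle=\frac{2N^2}\pi\sinh^2\!\Big(\frac{2\pi y}N\Big)\!\int\! e^{-2qy}d\mu_N(q). \tag{11}$$

The bounds $W<\pi^2$ and $Q\le4$ now give

$$\tilde\mu_N[-r,r]\le Cr,\qquad\mu_N[0,\kappa]\le C\kappa^2. \tag{12}$$

These control the tails in (11), so in a thermodynamic limit the two averages converge to

$$\bar W(y)=4\pi\int\frac{2y\,d\tilde\mu(x)}{x^2+4y^2},\qquad\bar Q(y)=8\pi y^2\int e^{-2qy}d\mu(q). \tag{13}$$

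Our aim is to prove that $\bar W\to\pi^2$ and $\bar Q\to2$ as $y\to\infty$. This cannot follow from algebra alone, since both $W$ and $Q$ tend to zero when the points coalesce in pairs.

### D. A criterion for Fermi gas behavior

To each electron $k$ we attach the positive harmonic function

$$U_k(\zeta)=\sum_jR_{jk}^2P_y(x-x_j).$$

Let $D(\zeta)$ be the neighborhood of $\zeta$ that the transformation above sends to the disc of radius $1/2$ about the origin. We show that *for every $\delta>0$ there is $\eta>0$, independent of $N$, $X$, $k$ and $\zeta$, such that*

$$\int_{D(\zeta)}|\nabla U_k|^2\le\eta\,U_k(\zeta)^2\quad\Longrightarrow\quad|Q(\zeta)-2|\le\delta\ \text{ and }\ W(\zeta)\ge\pi^2-\delta. \tag{14}$$

Work with the transformed points. Let $\psi$ be the real unit vector proportional to column $k$ of $B$, and put $\theta_n=\sum_j\psi_j^2z_j^n$. The Poisson integral of the measure $\sum_j\psi_j^2\delta_{z_j}$ is $U_k/U_k(\zeta)$. By conformal invariance of the Dirichlet integral, the hypothesis in (14) reads

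$$4\pi\sum_{n\ge1}n4^{-n}|\theta_n|^2\le\eta.$$

It therefore suffices to show that $W\to\pi^2$ and $Q\to2$ along any sequence of configurations for which $\theta_n\to0$ for every $n\ge1$.

The vector $A\psi$ is supported on the index $k$, and $\psi_k=0$. With $\beta_m=\sum_j\psi_jz_j^m$, Eq. (8) gives

$$AZ^n\psi=z_k^nA\psi+nZ^n\psi-\sum_{m=1/2}^{n-1/2}\beta_{n-m}e_m. \tag{15}$$

Multiply on the left by $\psi^T$. The two terms containing $A$ vanish, leaving $n\theta_n=\sum_m\beta_m\beta_{n-m}$. In terms of generating functions,

$$\Big(\sum_{m\ge1/2}\beta_mt^{m-1/2}\Big)^2=\sum_{n\ge1}n\theta_nt^{n-1},\qquad|t|<1.$$

Since $|\theta_n|\le1$, Cauchy's estimates have two consequences. First, $\beta_m\to0$ along our sequence. Second, $|\beta_m|\le b_m$ for every column of every $B$, with $b_m$ depending only on $m$. Summing the second bound over the columns gives $\|Be_m\|^2\le b_m^2W\le\pi^2b_m^2$.

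Applying $B$ to (15), we obtain

$$BZ^n\psi=\frac1n\big(Z^n\psi-z_k^n\psi\big)+o(1)$$

in norm, for each $n\geq1$. Complex conjugation gives the same formula for negative $n$.

The vectors $Z^n\psi$, $n\in\mathbb Z$, become orthonormal along the sequence. Between them, the elements $(n,n)$, $(0,n)$ and $(n,0)$ of the Hermitian matrix $B$ all tend to $1/|n|$ in modulus. Bessel's inequality, applied to any finite number of these vectors, yields

$$\liminf W\ge3\sum_{n\ne0}n^{-2}=\pi^2.$$

By (9), this forces $N\to\infty$ and $\lambda_i\to i-\frac12$ for each $i$. By dominated convergence the product in (10) tends to $\prod_i[1-(i-\frac12)^{-2}]=\cos\pi=-1$. Hence $Q\to2$, and (14) is proved.

### E. Bounds on the fluctuations

From here on we assume (H1) and (H2), and normalize $u(a)=0$. Let $n(x,s)$ be the number of electrons in $(x,x+s]$, and let $m(x,s)$ be the sum of their $\sigma_j$. For $s\le N/2$ define

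$$\mathcal N(s)=\frac1N\int_0^N[n(x,s)-s]^2dx,\qquad\mathcal M(s)=\frac1N\int_0^Nm(x,s)^2dx.$$

Their averages are the variances of $n(x,s)$ and $m(x,s)$. Counting overlaps of intervals gives

$$\sum_{j<k}(s-|x_j-x_k|)_+=\frac N2[\mathcal N(s)+s^2-s],\qquad\sum_{j<k}\sigma_j\sigma_k(s-|x_j-x_k|)_+=\frac N2[\mathcal M(s)-s].$$

For $|x|\ge a$ we have $v(x)=v(N/2)+\int_a^{N/2}v''(s)(s-|x|)_+ds$, and likewise for $-\ln d$. Up to a constant, which we drop in this subsection,

$$\mathcal H=\mathcal H_0+\frac N2\int_a^{N/2}\big[v''\mathcal N+d^{-2}\mathcal M\big]ds.$$

Here $\mathcal H_0$ is a sum over the pairs closer than $a$. By (H1) each of its terms is at least $-C$, and at most $C$ if the distance is at least $1/2$. In particular $\mathcal H_0\ge-CN[\mathcal N(2a)+1]$.

Cutting an interval into pieces of length $2a$ shows that $\mathcal N(s)+s^2\ge\lfloor s/2a\rfloor\,\mathcal N(2a)$. Integrating against $s^{-2}$ up to a large fixed length, we obtain for any $\epsilon>0$ and large $N$

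$$\mathcal N(2a)\le\epsilon\,\mathcal E+C_\epsilon,\qquad\mathcal E:=\int_a^{N/2}(\Lambda\mathcal N+\mathcal M)\frac{ds}{s^2}.$$

Consequently $\mathcal H\ge cN\mathcal E-CN$.

The distribution (1) minimizes the mean of $\mathcal H$ plus the entropy $\mathcal S\geq0$ relative to uniformly distributed positions and neutral spins. As a trial distribution, place one electron uniformly in each interval $[j,j+\frac12]$, with alternating spins. Both terms are then at most $CN$. Hence $\langle\mathcal E\rangle\le C$ and $\mathcal S\le CN$. It follows that

$$\int_0^{N/2}\frac{\Lambda\langle\mathcal N\rangle+\langle\mathcal M\rangle}{(1+s)^2}\,ds\le C,\qquad\langle n(x,1)^2\rangle\le C,\qquad\langle\mathcal N(s)+\mathcal M(s)\rangle\le Cs\quad(s\ge1). \tag{16}$$

For the last bound, note that standard deviations are subadditive. So $\langle\mathcal N(s)\rangle\le2\langle\mathcal N(t)\rangle+2\langle\mathcal N(s-t)\rangle$, and we average over $s/4\le t\le3s/4$. The same applies to $\mathcal M$.

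We also need to exclude very small gaps $\Delta_j$ between neighbors. For uniform positions, Dirichlet's integral shows that the mean of $\prod_j\Delta_j^{-1/2}$ is $(\pi/N)^{N/2}\Gamma(N)/\Gamma(N/2)\le e^{CN}$. The entropy inequality then gives $\langle\sum_j\ln(1/\Delta_j)\rangle\le CN$. Since $\sum_j\Delta_j=N$,

$$\frac1N\Big\langle\sum_j\ln_+(1/\Delta_j)\Big\rangle\le C. \tag{17}$$

### F. Two distant unpaired electrons

By (7), $R_{jk}$ is the relative weight of a configuration in which two electrons are taken out of the spin sum. We show that such a pair can be separated to any distance at a bounded cost. To cancel the displaced charge, the electrons between them are shifted by one mean spacing.

Fix a smooth function $\chi$ that equals $0$ for $x\le0$ and $1$ for $x\ge4$, with $0\le\chi'\le\frac12$. For a large integer $r\le N/2$,

$$\Phi(x)=x-\chi(x)+\chi(x-r),\qquad-N/4\le x\le3N/4,$$

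defines a diffeomorphism of the ring. It is a translation outside the two *transition intervals* $[0,4]$ and $[r,r+4]$.

Consider triples $\omega=(Y,\xi,\xi')$, where $Y$ is a set of $N-1$ points, $\xi\in[0,1]$ and $\xi'\in[r,r+1]$. Since the density is one,

$$d\Pi=\varrho(Y\cup\xi)\,dY\,d\xi\,d\xi',\qquad d\Pi'=\varrho(Y\cup\xi')\,dY\,d\xi\,d\xi'$$

are probability measures. The map $T\omega=(\Phi Y,\xi,\xi')$ is a bijection with Jacobian $J=\prod_{x\in Y}\Phi'(x)$. We define two functions of $\omega$, with empty maxima equal to zero:

- $G_\ell$ is the largest value of $R$, in the configuration $Y\cup\xi$, between $\xi$ and a point of $Y$ within distance $\ell$ of $r$.
- $G'_\ell$ is the largest value of $R$, in the configuration $Y\cup\xi'$, between $\xi'$ and a point of $Y$ within distance $\ell$ of $0$.

We claim that *for every $\epsilon>0$ there are $\ell$ and $\Gamma$ such that, for $4\ell\le r\le N/2$ and every set $\mathcal A$,*

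$$\Pi(\mathcal A)\le\epsilon+\Gamma\int_{T\mathcal A}G'_\ell\,d\Pi',\qquad\Pi'(T\mathcal A)\le\epsilon+\Gamma\int_{\mathcal A}G_\ell\,d\Pi. \tag{18}$$

We prove the first inequality. The second follows in the same way, using $\Phi^{-1}$ and exchanging the roles of $0$ and $r$.

Give $X=Y\cup\xi$ its spins. By (16) and the Schwarz inequality, an event for $(X,\sigma)$ of probability $p$ has $\Pi$ probability at most $C\sqrt p$. By (16) and Chebyshev's inequality, we can fix $\ell$ so that both spin values occur in $[1-\ell,\ell-1]$ with probability as close to one as we wish. Choose an electron $b$ there whose spin is opposite to that of $\xi$.

Now move $Y$ to $\Phi Y$, move $\xi$ to $\xi'$, and set the spins of the two chosen electrons to zero. Let $\mathcal H'$ be the resulting value of (1). We show that $\mathcal H'-\mathcal H$ is *tight*. This means that it is bounded by a constant, uniformly in $N$ and $r$, outside a set of arbitrarily small probability. The constants may depend on $\ell$.

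With a smooth cutoff, split each of $v$ and $-\ln d$ into a near part, supported in $|x|\le2a$, and a far part vanishing for $|x|\le a$. By (H2) and $v'(N/2)=0$, the far part $v_1$ of $v$ satisfies

$$|v_1^{(i)}(x)|\le C\Lambda(|x|)(1+|x|)^{-i},\qquad i=1,2,3.$$

The far part of $-\ln d$ satisfies the same bounds with $\Lambda=1$.

*Near parts.* By (H1) these are bounded in modulus by $C[1+\ln_+(1/|x|)]$. Only pairs within a bounded distance of $0$ or $r$ change their contribution. The number of such pairs is tight by (16), and so is $\ln J$. Their inverse distances are tight by (17). The inverse distance from $\xi'$ to $\Phi Y$ is tight because $\xi'$ is uniform and independent of $X$.

*Far part of $v$.* Put $\nu=\sum_{x\in X}\delta_x-dx$, and write $(\nu,\nu')=\iint v_1(x-x')\,\nu(dx)\,\nu'(dx')$. Up to a constant the energy is $\frac12(\nu,\nu)$. The move replaces $\nu$ by $\Phi_*\nu+\alpha$, where $\Phi_*$ denotes the image measure and

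$$\alpha=(\Phi_*dx-dx)-\delta_{\Phi(\xi)}+\delta_{\xi'}.$$

The measure $\Phi_*dx-dx$ has mass $+1$ near $0$ and mass $-1$ near $r$. Thus $\alpha=\alpha_0+\alpha_r$, where each piece is neutral, has bounded variation, and lies within a bounded distance of the indicated point. Since $v_1'$ is bounded, $(\alpha,\alpha)$ is bounded.

Let $H$ be a periodic primitive of $\nu$. Integration by parts and the neutrality of $\alpha_0$ give

$$|(\Phi_*\nu,\alpha_0)|\le C\int|H(x)-H(0)|\,\frac{\Lambda(|x|)}{(1+|x|)^2}\,dx.$$

The right side has bounded mean by (16). The term with $\alpha_r$ is treated in the same way.

Finally, put $L(x,x')=v_1(\Phi(x)-\Phi(x'))-v_1(x-x')$. Integrating by parts twice, and using periodicity,

$$(\Phi_*\nu,\Phi_*\nu)-(\nu,\nu)=-\frac12\iint\partial_x\partial_{x'}L\;[H(x)-H(x')]^2\,dx\,dx'. \tag{19}$$

Fix the distance $s=|x-x'|$. There are three cases.

1. One of the points lies in a transition interval. Such $x$ form a set of bounded measure, and $|\partial_x\partial_{x'}L|\le C\Lambda(s)(1+s)^{-2}$.
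2. Neither does, but the shorter arc between them contains a transition interval. Such $x$ form a set of measure at most $Cs$. The distance changes by at most one, so $|\partial_x\partial_{x'}L|\le C\Lambda(s)(1+s)^{-3}$.
3. In all other cases the derivative vanishes.

The mean modulus of (19) is therefore at most $C\int\Lambda\langle\mathcal N\rangle(1+s)^{-2}ds$, which is bounded by (16).

*Far part of $-\ln d$.* The same three estimates apply with $\nu=\sum_j\sigma_j\delta_{x_j}$, with $\alpha=\sigma_\xi(\delta_{\Phi(b)}-\delta_{\Phi(\xi)})$, and with $\mathcal M$ in place of $\Lambda\mathcal N$.

This proves tightness. By Markov's inequality there is then a constant $\Gamma_1$ such that the following hold for $\omega$ outside a set of $\Pi$ measure $\epsilon$:

- $J\ge1/\Gamma_1$, and there are at most $\Gamma_1$ candidates for $b$;
- with conditional probability at least $1/2$, the electron $b$ exists and $\mathcal H'\le\mathcal H+\Gamma_1$.

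For given $b$, sum $e^{-\mathcal H'}$ over the $N-2$ remaining spins. By (5) and (7), and with the normalization of $\varrho$, the sum is $\frac12R_{\Phi(b),\xi'}\,\varrho(\Phi Y\cup\xi')$. Summing also over $b$ and over the two values of $\sigma_\xi$, we get

$$\varrho(Y\cup\xi)\le2\Gamma_1^2e^{\Gamma_1}\,G'_\ell(T\omega)\,\varrho(\Phi Y\cup\xi')\,J.$$

Integration over $\mathcal A$ proves (18).

We now combine the two inequalities. Let $r_1\le N/4$ be a large integer. Choose $r$ uniformly among $r_1,\dots,2r_1-1$, and include this choice in $\Pi$ and $\Pi'$. By (12),

$$\int G_\ell^2\,d\Pi\le\frac{2\ell+1}{r_1}\,\tilde\mu_N[-3r_1,3r_1]\le C\ell.$$

Given $\epsilon$, apply the second inequality of (18) with $\epsilon/2$, followed by the Schwarz inequality. This gives $\epsilon'>0$ such that $\Pi(\mathcal A)\le\epsilon'$ implies $\Pi'(T\mathcal A)\le\epsilon$.

Next apply the first inequality with $\epsilon'/2$, which fixes new values of $\ell$ and $\Gamma$. For $\mathcal A=\{G'_\ell\circ T<\tau\}$ it gives $\Pi(\mathcal A)\le\epsilon'/2+\Gamma\tau$, and we take $\tau=\epsilon'/2\Gamma$.

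Thus *for every $\epsilon>0$ there are $\ell$ and $\tau>0$ such that, for all sufficiently large $r_1\le N/4$,*

$$\Pi'(G'_\ell<\tau)\le\epsilon. \tag{20}$$

Here the $\Pi'$ average of a function of $X$ and of a marked electron $k$ is $r_1^{-1}\langle\sum_{x_k\in[r_1,2r_1)}\cdots\rangle$.

### G. Long distance limit

We first prove (3). By (7), the quantity to be bounded is

$$\Sigma(r)=\frac1N\Big\langle\sum_{r/2\le|x_j-x_k|\le3r}\frac{R_{jk}}{d_{jk}}\Big\rangle.$$

By (16), the mean number of pairs in this sum is at most $CNr$. The Schwarz inequality and (12) give $\Sigma(r)\le C$. For the lower bound use (20) with $\epsilon=\frac12$ and $r_1=r$. Together with translation invariance it gives

$$\frac\tau{6r}\le\frac1r\Big\langle\sum_{x_k\in[r,2r)}\ \sum_{|x_j|\le\ell}\frac{R_{jk}}{d_{jk}}\Big\rangle\le\frac{2\ell}r\,\Sigma(r).$$

To prove (4), we show that the hypothesis of (14) holds on most length scales. Let $f(y)=N^{-1}\int_0^N\sqrt{U_k(x+iy)}\,dx$. Since $U_k$ is harmonic,

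$$f''(y)=-\frac1{4N}\int_0^N|\nabla U_k|^2U_k^{-3/2}dx.$$

So $f$ is positive and concave, and $\int_0^\infty y|f''|\,dy\le f(\infty)=(N^{-1}\sum_jR_{jk}^2)^{1/2}$. By (9), the mean of $f(\infty)$ over $k$ is at most $\frac12$. Hence

$$\int_0^\infty y\,I_N(y)\,dy\le2,\qquad I_N(y):=\frac1N\Big\langle\sum_k|\nabla U_k|^2U_k^{-3/2}\Big\rangle. \tag{21}$$

The function $I_N$ does not depend on $x$, by translation invariance.

Fix $\delta,\epsilon>0$. Take $\eta$ from (14), and take $\ell,\tau$ from (20) with $r_1=\lfloor N/4\rfloor$. Below, $o(1)$ refers to $N\to\infty$, uniformly for $y$ in a bounded interval. Two facts about $\Pi'$ will be used:

- Its marginal on $X$ differs from the true distribution by $o(1)$ in total variation. Indeed, the relative density $n(r_1,r_1)/r_1$ has mean one and variance at most $C/N$.
- A bounded translation changes the law of $X$ and the marked electron by $o(1)$.

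For $y\ge\ell$, the interval $[-y,y]$ contains $\lfloor y/\ell\rfloor$ disjoint windows of length $2\ell$. By (20), each contains an electron $j$ with $R_{jk}\ge\tau$, except with $\Pi'$ probability $\epsilon+o(1)$. By Markov's inequality at least half of them do, except with probability $2\epsilon+o(1)$. Since $P_y\ge1/2\pi y$ on $[-y,y]$, we then have

$$U_k(iy)\ge\tau_1:=\frac{\tau^2}{8\pi\ell}.$$

Suppose that this bound holds but the conclusion of (14) fails at $\zeta=iy$. Harnack's inequality gives $U_k\le3U_k(iy)$ on $D(iy)$, so

$$\int_{D(iy)}|\nabla U_k|^2U_k^{-3/2}\ge3^{-3/2}\eta\sqrt{\tau_1}.$$

For large $N$, the set $D(iy)$ lies in the rectangle $[-2y,2y]\times[y/4,4y]$. Let $p_N(y)$ be the probability that the conclusion of (14) fails at $iy$. Markov's inequality gives

$$p_N(y)\le2\epsilon+o(1)+C_{\delta,\epsilon}\;y\int_{y/4}^{4y}I_N(y')\,dy'.$$

By (21), the integral of the last term against $dy/y$ is bounded independently of $N$. Moreover $|\langle Q\rangle-2|$ and $\pi^2-\langle W\rangle$ are both at most $\delta+\pi^2p_N$. Fatou's lemma therefore gives, in any thermodynamic limit,

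$$\int_\ell^\infty\Big[\max\big(|\bar Q(y)-2|,\ \pi^2-\bar W(y)\big)-\delta-2\pi^2\epsilon\Big]_+\frac{dy}y<\infty.$$

By (12) and (13), $\bar Q$ and $\bar W$ are Lipschitz functions of $\ln y$. The integrand in square brackets must then tend to zero. As $\delta$ and $\epsilon$ are arbitrary,

$$\bar Q(y)\to2,\qquad\bar W(y)\to\pi^2\qquad(y\to\infty). \tag{22}$$

It remains to invert (13). We use two Tauberian theorems for a positive measure $\lambda$ on $[0,\infty)$ [16]:

- If $\int e^{-sq}d\lambda(q)\sim\Theta s^{-2}$ as $s\to\infty$, then $\lambda[0,\kappa]\sim\Theta\kappa^2/2$ as $\kappa\to0$.
- If $\int(t+s)^{-1}d\lambda(t)\sim\Theta s^{-1/2}$ as $s\to\infty$, then $\lambda[0,t]\sim2\Theta\sqrt t/\pi$ as $t\to\infty$.

The first, with $s=2y$ and $\Theta=1/\pi$, gives $\mu[0,\kappa]\sim\kappa^2/2\pi=\kappa^2/4k_F$. The second, with $t=x^2$, $s=4y^2$ and $\Theta=\pi/4$, gives $\tilde\mu[-r,r]\sim r/2$. This completes the proof of the Theorem.

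## III. Applications to quantum wires

### A. Wires with Coulomb repulsion

The effective potentials of [4] decay as $1/|x|$. The usual long wavelength choice of Jastrow function then has a Fourier transform proportional to $|q|^{-1}\ln^{1/2}(1/|q|)$. On the ring such a tail is represented by $u=-u_0\ln^{3/2}d$ for $|x|\ge a\ge5$, with $u_0>0$. In this range

$$u''=\frac{3u_0}{2d^2}\Big[\ln^{1/2}d-\frac{d'^{\,2}}{2\ln^{1/2}d}\Big],$$

and (H2) holds with $\gamma=1/2$. The amplitude $u_0$ and the short range part, which carry the dependence on the density and the wire width, are arbitrary. We draw three conclusions.

First, the alternation of spins seen in the simulations of [4] is an exact sign rule. By (7), the correlation between two electrons has the sign $(-1)^{j-k}$ in every configuration.

Second, the small $q$ slope of $S_{mm}$, in the sense of (4), is $1/2k_F$ at every density and width. This holds however strongly the Jastrow factor suppresses the charge fluctuations. It is an exact condition against which a spin resolved hypernetted chain closure or a simulation can be tested.

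Third, summing (3) over $r=2^n$ and using (16) for close pairs gives

$$c\ln N\le\frac1N\Big\langle\Big(\sum_j(-1)^j\sigma_j\Big)^2\Big\rangle\le C\ln N,\qquad S_{mm}(q)\le C\ln N\quad\text{for all }q.$$

The magnetic peak at $2k_F$ can thus grow at most logarithmically. Bosonization predicts a spin correlation of the form $\cos(2k_Fx)\,x^{-1}e^{-c\sqrt{\ln x}}$ [9]. Equation (3), in which the sign is counted along the chain of electrons, corresponds to the factor $x^{-1}$. The remaining factor is attributed to charge fluctuations and is not derived here.

### B. Wires with attraction

Suppose that a wire with a spin independent pair potential has a spin gap $\Delta>0$, uniformly in $N$. The f-sum rule for the spin density then gives $S_{mm}(q)\le\hbar^2q^2/2m^*\Delta$, where $m^*$ is the effective mass. Hence $\mu[0,\kappa]=O(\kappa^3)$, which contradicts (4).

No Jastrow factor satisfying (H1) and (H2) can therefore reproduce the long wavelength spin fluctuations of a spin gapped wire, however strongly it binds the electrons in pairs. The limitation lies in the wave function, and adding elementary diagrams cannot remove it.

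### C. Electron-hole mixtures and coupled wires

In the binary mixtures of [4] the correlation factor depends on the species but not on the spins. At fixed positions, the spins of different species are then independent. For each species with equal numbers of up and down spins, Eqs. (7), (9) and (10) hold unchanged, whatever the masses and the distance between the wires. The weight (6) contains one Pfaffian and one product of distances for each species. We have not extended the Theorem to mixtures, since the map $\Phi$ would displace the charge of both species.

## IV. Conclusions

We have summed the spin degrees of freedom of the one dimensional Jastrow-Slater state exactly and determined their long distance correlations at arbitrary coupling. The slope of the magnetic structure factor and the mean square amplitude of the $1/r$ spin correlation do not depend on the Jastrow factor. This extends to a general class of continuum wave functions, including those with Coulomb wire tails, behavior previously established for special solvable factors.

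The results concern the variational state and not the exact ground state of the wire. The limits (4) are proved in integrated form, and slowly decaying oscillatory tails of $u$ fall outside (H2). At finite distances, the average over positions in (2) must still be evaluated by other means.

## References

[1] M. Casula, S. Sorella and G. Senatore, Phys. Rev. B **74**, 245427 (2006).

[2] S. Fantoni and S. Rosati, Nuovo Cimento A **25**, 593 (1975).

[3] A. B. Lauritsen and R. Seiringer, arXiv:2301.04894; A. B. Lauritsen, arXiv:2301.08005.

[4] C. O. Stoico, C. M. Carlevaro, D. G. Renzi and F. Vericat, arXiv:0910.0495.

[5] F. Gebhard and D. Vollhardt, Phys. Rev. Lett. **59**, 1472 (1987); Phys. Rev. B **38**, 6911 (1988).

[6] F. D. M. Haldane, Phys. Rev. Lett. **60**, 635 (1988); B. S. Shastry, Phys. Rev. Lett. **60**, 639 (1988).

[7] D. Uglov, arXiv:hep-th/9702020.

[8] C. S. Hellberg and E. J. Mele, Phys. Rev. Lett. **67**, 2080 (1991); M. Capello, F. Becca, S. Yunoki, M. Fabrizio and S. Sorella, Phys. Rev. B **72**, 085121 (2005).

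[9] H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).

[10] J. I. Cirac and G. Sierra, arXiv:0911.3029.

[11] A. E. B. Nielsen, J. I. Cirac and G. Sierra, arXiv:1109.5470.

[12] J.-M. Stéphan and F. Pollmann, arXiv:1608.06856.

[13] A. Cappelli, L. S. Georgiev and I. T. Todorov, Commun. Math. Phys. **205**, 657 (1999).

[14] S. N. M. Ruijsenaars, Publ. RIMS **31**, 247 (1995); L. Fehér and V. Ayadi, arXiv:1005.4531.

[15] D. J. Thouless, Phys. Rev. **187**, 732 (1969).

[16] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987), Section 1.7.
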